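\documentclass[10pt, aps, pra]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{braket}
\usepackage{amsfonts, amsmath, amssymb}
\usepackage[top = 2cm, left = 2.5cm, right = 2.5cm, bottom = 2cm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks = true, allcolors = blue}

\newcommand{\mi}{\mathrm{i}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\wn}{\bar{\omega}_{n}}

\begin{document}
\title{Spectral response of linear-quadratic optomechanics under pure dephasing:\\ Persistent sidebands determine the decoherence law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectral response of a mirror coupled linearly and quadratically to a cavity field is solved exactly under Milburn's intrinsic decoherence, and under its extension to an arbitrary distribution of time steps. In the first part, the dynamics and the time-dependent spectrum are obtained for general initial states. Cavity loss and thermal mechanical damping are included for states of bounded photon number. The sidebands, previously reported to vanish at long times, are shown to persist with a weight that dephasing does not reduce. In the second part, the inverse problem is solved. With quadratic coupling and coherent initial states, one long-time spectrum determines the whole distribution of time steps among distributions with exponential tails. This is sharp: with linear coupling only, or with stretched-exponential tails, there are different distributions that no measurement on the mirror can separate. The sidebands of a set of photon numbers $n$ suffice exactly when $\sum 1/(n+1)$ diverges over the set, and they then also separate dephasing from ordinary losses. Finally, a sharp inequality between the position and the width of a single sideband is proved, which only Milburn's model saturates.
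\end{abstract}

\maketitle

\section{Introduction}

Cavity optomechanics couples light to the motion of a massive object, which makes it a natural setting in which to ask how quantum coherence is lost \cite{Aspelmeyer2014}. Expanding the cavity frequency in the mechanical displacement gives a linear coupling, typical of a Fabry-P\'erot cavity \cite{Law1995}, and a quadratic one, typical of a membrane in the middle \cite{Thompson2008}. The quadratic term makes the mechanical frequency depend on the number of photons. This is the quantum optical spring of Rai and Agarwal \cite{Rai2008}. Its dressed states were given by Shi and Bhattacharya, who treated dissipation numerically \cite{Shi2013}. For linear coupling alone, the master equation with optical and mechanical losses was diagonalized by Torres, Betzholz and Bienert \cite{Torres2019}, and optical loss was also treated by Lie-algebraic methods \cite{Qvarfort2021}.

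Coherence can also be lost without any exchange of energy. In Milburn's \emph{intrinsic decoherence}, a system advances by unitary steps of fixed length that occur at Poisson times \cite{Milburn1991}. Bonifacio used a gamma-distributed evolution time \cite{Bonifacio1999}, and Budini allowed steps of random length \cite{Budini2004}. Brody and Hughston recently derived the master equation and the decoherence rates of clocks described by a L\'evy measure \cite{Brody2026}. On the side of inference, Danelli and Paris bounded the precision with which the parameters of a given model can be estimated \cite{Danelli2024}. It remains to ask whether the model itself can be read from a measurement, when the entire distribution of steps is unknown.

The direct antecedent of this work is the study by Urz\'ua \cite{Urzua2025}, which extended the linear-coupling treatment of Ref.~\cite{Urzua2024} to the linear-quadratic Hamiltonian and computed the Eberly-W\'odkiewicz spectrum \cite{Eberly1977} of the mirror under Milburn's equation. It concluded that the sidebands die out, leaving at most one peak at zero frequency, independent of the decoherence rate and of the initial state of the mirror. That calculation replaces the two-time correlation by a product of separately averaged operators. Here we obtain the spectrum without this factorization, for every distribution of steps, and with losses. The sidebands broaden but survive, as the classical theory of phase-interrupted lines \cite{Anderson1949} would suggest. Our main result is a converse: with quadratic coupling, the long-time spectrum contains the complete decoherence law. We also find where this recovery fails, and a test of Milburn's model that needs only one line. To our knowledge these results are new. The tools borrowed from complex analysis are credited where they are used.

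The paper is arranged as follows. Section~\ref{sec:dynamics} recalls the diagonalization, introduces the decoherence laws and solves the dynamics of the mirror. Section~\ref{sec:spectral} derives the spectrum and its long-time limit, and states the results (I)--(IV) on the recovery of the law. Section~\ref{sec:conclusions} concludes, and the appendices contain the proofs.

\section{Dynamics}\label{sec:dynamics}

We consider a cavity mode with photon number $\hat{n} = \hat{a}^{\dagger}\hat{a}$ and a mirror with phonon number $\hat{N} = \hat{b}^{\dagger}\hat{b}$. With $\hbar = 1$, the Hamiltonian is
\begin{equation}\label{eq:H}
    \hat{H} = \omega_{c}\hat{n} + \omega_{m}\hat{N} - g_{l}\hat{n}\big(\hat{b}^{\dagger} + \hat{b}\big) + g_{q}\hat{n}\big(\hat{b}^{\dagger} + \hat{b}\big)^{2},
\end{equation}
where $g_{l}$ is real and $g_{q}\geq 0$. Observables of the mirror involve only the blocks $\hat{\rho}_{n} = \bra{n}\hat{\rho}\ket{n}$, whose traces $p_{n}$ form the photon distribution. The initial state may be mixed or entangled. We assume $\braket{(1 + \hat{n})^{2}(1 + \hat{N})} < \infty$, so that the sums over $n$ for the moments and the spectrum converge absolutely.

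\paragraph*{Diagonalization.} A squeezing and a displacement diagonalize each photon sector \cite{Rai2008, Shi2013, Urzua2025}. Define
\begin{equation}\label{eq:params}
    \wn = \sqrt{\omega_{m}(\omega_{m} + 4g_{q}n)},\qquad e^{2r_{n}} = \frac{\wn}{\omega_{m}},\qquad d_{n} = \frac{g_{l}n}{\omega_{m} + 4g_{q}n}.
\end{equation}
As checked in Appendix~\ref{app:diag}, the Hamiltonian of the sector is $\wn\hat{B}_{n}^{\dagger}\hat{B}_{n}$ plus a constant, with
\begin{equation}\label{eq:B}
    \hat{B}_{n} = \hat{b}\cosh r_{n} + \hat{b}^{\dagger}\sinh r_{n} - e^{r_{n}}d_{n}.
\end{equation}
We write the inverse relation using column vectors indexed by $j = 1, 0, -1$,
\begin{equation}\label{eq:V}
    \hat{b}^{\dagger} = \sum_{j}\xi_{n,j}\hat{V}_{n,j},\qquad \hat{V}_{n} = \big(\hat{B}_{n}^{\dagger},\, 1,\, \hat{B}_{n}\big)^{T},\qquad \xi_{n} = \big(\cosh r_{n},\, d_{n},\, -\sinh r_{n}\big)^{T}.
\end{equation}
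Heisenberg evolution for a time $\tau$ multiplies $\hat{V}_{n,j}$ by $e^{\mi j\wn\tau}$. The first and second moments of the mirror are collected in
\begin{equation}\label{eq:moments}
    v_{n,j} = \tr\big(\hat{V}_{n,j}\hat{\rho}_{n}\big),\qquad Z_{n,jk} = \tr\big(\hat{V}_{n,j}\hat{V}_{n,k}^{\dagger}\hat{\rho}_{n}\big),\qquad G_{n,jk} = \xi_{n,j}\,\xi_{n,k}\,Z_{n,jk}(0).
\end{equation}

\paragraph*{Decoherence.} By a \emph{decoherence law} we mean a probability measure $\sigma$ on the step lengths $u\geq 0$. It defines the master equation
\begin{equation}\label{eq:master}
    \frac{d\hat{\rho}}{dt} = \mathcal{M}\hat{\rho} = \int\sigma(du)\,\frac{e^{-\mi u\hat{H}}\hat{\rho}\,e^{\mi u\hat{H}} - \hat{\rho}}{u},
\end{equation}
where the integrand at $u = 0$ is $-\mi[\hat{H}, \hat{\rho}]$. Steps of length $u > 0$ occur at the rate $\sigma(du)/u$. The solution is the average $\hat{\rho}(t) = \mathbb{E}[e^{-\mi\tau_{t}\hat{H}}\hat{\rho}(0)e^{\mi\tau_{t}\hat{H}}]$ over a random clock $\tau_{t}$ with
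\begin{equation}\label{eq:psi}
    \mathbb{E}\,e^{\mi\lambda\tau_{t}} = e^{t\psi(\lambda)},\qquad \psi(\lambda) = \int\sigma(du)\,\frac{e^{\mi\lambda u} - 1}{u} \equiv -\Lambda(\lambda) + \mi\Omega(\lambda).
\end{equation}
By the L\'evy-Khintchine formula \cite{Sato1999}, this covers every nondecreasing clock with stationary independent increments and $\mathbb{E}\tau_{t} = t$; see Ref.~\cite{Brody2026} for their use in quantum dynamics. The Schr\"odinger equation is $\sigma = \delta_{0}$. Milburn's equation is $\sigma = \delta_{1/\gamma}$, with $\psi(\lambda) = \gamma(e^{\mi\lambda/\gamma} - 1)$, and an exponential $\sigma$ gives the gamma clock. Note that $\psi(-\lambda) = \psi(\lambda)^{*}$ and $\vert\psi(\lambda)\vert\leq\vert\lambda\vert$. Also $\psi'(\lambda) = \mi\int e^{\mi\lambda u}\sigma(du)$, so $\psi$ is never constant and it determines $\sigma$.

Averaging the Heisenberg operators gives the number of phonons and the quadrature $\hat{X} = \hat{b}^{\dagger} + \hat{b}$,
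\begin{equation}\label{eq:NX}
    \braket{\hat{N}}_{t} = \sum_{n}\sum_{j,k}G_{n,jk}\,e^{t\psi((j - k)\wn)},\qquad
    \braket{\hat{X}}_{t} = 2\sum_{n}\Big[p_{n}d_{n} + e^{-r_{n}}\re\big(v_{n,1}(0)\,e^{t\psi(\wn)}\big)\Big].
\end{equation}
For Milburn's law these are the one-time averages studied in Ref.~\cite{Urzua2025}.

\paragraph*{Losses.} We can add cavity decay at the rate $\kappa$, and mechanical damping at the rate $\gamma_{m}$. The damping is taken in the dressed basis, as done for linear coupling in Ref.~\cite{Hu2015}. With $\mathcal{D}[\hat{c}]\hat{\rho} = \hat{c}\hat{\rho}\hat{c}^{\dagger} - \frac{1}{2}\{\hat{c}^{\dagger}\hat{c}, \hat{\rho}\}$, the blocks obey
\begin{equation}\label{eq:lossy}
    \frac{d\hat{\rho}_{n}}{dt} = (\mathcal{M}\hat{\rho})_{n} + \gamma_{m}(\bar{N}_{n} + 1)\mathcal{D}[\hat{B}_{n}]\hat{\rho}_{n} + \gamma_{m}\bar{N}_{n}\mathcal{D}[\hat{B}_{n}^{\dagger}]\hat{\rho}_{n} + \kappa\big[(n + 1)\hat{\rho}_{n+1} - n\hat{\rho}_{n}\big],
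\end{equation}
where $\bar{N}_{n}$ is the thermal occupation at the frequency $\wn$. Whenever losses are present we take an initial state of bounded photon number. The evolution is not Gaussian, but the moments close exactly (Appendix~\ref{app:diag}),
\begin{equation}\label{eq:closed}
    \dot{v}_{n} = K_{n}v_{n} + \kappa(n + 1)T_{n+1}v_{n+1},\qquad \dot{Z}_{n} = \mathcal{K}_{n}Z_{n} + \kappa(n + 1)T_{n+1}Z_{n+1}T_{n+1}^{T}.
\end{equation}
The coefficients are
\begin{equation}\label{eq:KT}
\begin{gathered}
    K_{n} = \mathrm{diag}\big(z_{n},\, -\kappa n,\, z_{n}^{*}\big),\qquad z_{n} = \psi(\wn) - \kappa n - \tfrac{1}{2}\gamma_{m},\\
    (\mathcal{K}_{n}Z)_{jk} = \Big[\psi((j - k)\wn) - \kappa n - \tfrac{1}{2}\gamma_{m}(\vert j\vert + \vert k\vert)\Big]Z_{jk} + \gamma_{m}Z_{00}\,\mathrm{diag}\big(\bar{N}_{n}, 0, \bar{N}_{n} + 1\big)_{jk},\\
    T_{n} = \begin{pmatrix}\cosh\Delta_{n} & \chi_{n} & -\sinh\Delta_{n}\\ 0 & 1 & 0\\ -\sinh\Delta_{n} & \chi_{n} & \cosh\Delta_{n}\end{pmatrix},\qquad \Delta_{n} = r_{n} - r_{n-1},\qquad \chi_{n} = e^{r_{n-1}}(d_{n} - d_{n-1}).
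\end{gathered}
\end{equation}
The system is triangular in the photon number, a structure also used in Ref.~\cite{Torres2019}. Solving downwards from the highest sector, the Laplace transform of $v_{m}(t)$ is $\sum_{n\geq m}P_{mn}(z)v_{n}(0)$, with
\begin{equation}\label{eq:P}
    P_{mn}(z) = \kappa^{n - m}\frac{n!}{m!}\,(z - K_{m})^{-1}T_{m+1}(z - K_{m+1})^{-1}\cdots T_{n}(z - K_{n})^{-1}.
\end{equation}
The transform of $Z_{m}(t)$ is $\sum_{n\geq m}\mathcal{P}_{mn}(z)Z_{n}(0)$, where $\mathcal{P}_{mn}$ is the same product with each $K$ replaced by $\mathcal{K}$ and each $T$ by the map $Z\mapsto TZT^{T}$. Each $z - \mathcal{K}_{n}$ is inverted by division, first for the entry $00$ and then for the others.

\section{Spectral response}\label{sec:spectral}

The time-dependent spectrum seen by a filter of half-width $\Gamma > 0$, which runs on the laboratory time $t$, is \cite{Eberly1977}
\begin{equation}\label{eq:EW}
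    \mathcal{S}(\Gamma, \omega; t) = 2\Gamma e^{-2\Gamma t}\int_{0}^{t}dt_{1}\int_{0}^{t}dt_{2}\;e^{(\Gamma - \mi\omega)t_{1}}e^{(\Gamma + \mi\omega)t_{2}}\,C(t_{1}, t_{2}).
\end{equation}
We start without losses. The correlation is $C(t_{1}, t_{2}) = \mathbb{E}\braket{\hat{b}^{\dagger}(\tau_{t_{1}})\hat{b}(\tau_{t_{2}})}$, where both Heisenberg operators follow the same realization of the clock. For $t_{1}\geq t_{2}$, the increment $\tau_{t_{1}} - \tau_{t_{2}}$ is independent of $\tau_{t_{2}}$. Averaging over each of them gives
\begin{equation}\label{eq:C}
    C(t_{1}, t_{2}) = \tr\Big[\hat{b}^{\dagger}e^{(t_{1} - t_{2})\mathcal{M}}\big(\hat{b}\,\hat{\rho}(t_{2})\big)\Big] = \sum_{n}\sum_{j,k}G_{n,jk}\;e^{(t_{1} - t_{2})\psi(j\wn)}\,e^{t_{2}\psi((j - k)\wn)},
\end{equation}
and $C(t_{2}, t_{1}) = C(t_{1}, t_{2})^{*}$. The first equality is the quantum regression formula \cite{Lax1963}, which is exact here.

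The kernel in \eqref{eq:EW} equals $2\Gamma e^{-2\Gamma(t - t_{1})}e^{-(\Gamma + \mi\omega)(t_{1} - t_{2})}$. On $t_{1}\geq t_{2}$ each term is therefore a convolution of three exponentials, and the other half of the domain gives its complex conjugate. The spectrum is
\begin{equation}\label{eq:S}
\begin{gathered}
    \mathcal{S}(\Gamma, \omega; t) = 4\Gamma\,\re\sum_{n}\sum_{j,k}G_{n,jk}\;\Phi_{t}\Big(-2\Gamma,\;\psi(j\wn) - \Gamma - \mi\omega,\;\psi((j - k)\wn)\Big),\\
    \Phi_{t}(x_{1}, x_{2}, x_{3}) = \sum_{l = 1}^{3}\frac{e^{x_{l}t}}{\prod_{l'\neq l}(x_{l} - x_{l'})},
\end{gathered}
\end{equation}
with coinciding arguments understood by continuity.

With losses we use the regression formula with the generator of \eqref{eq:lossy}. The operator $\hat{b}\hat{\rho}(t_{2})$ has first moments $Z_{n}(t_{2})\xi_{n}$, which then evolve by \eqref{eq:closed}. The same convolution structure gives, for real $z > 0$,
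\begin{equation}\label{eq:Slossy}
    \int_{0}^{\infty}dt\;e^{-zt}\mathcal{S}(\Gamma, \omega; t) = \frac{4\Gamma}{z + 2\Gamma}\,\re\sum_{m\leq n\leq l}\xi_{m}^{T}\,P_{mn}(z + \Gamma + \mi\omega)\,\big[\mathcal{P}_{nl}(z)Z_{l}(0)\big]\,\xi_{n}.
\end{equation}
This is a rational function of $z$ whose poles are all explicit, so partial fractions return the spectrum at every time.

Plancherel's theorem applied to \eqref{eq:EW} gives a sum rule,
\begin{equation}\label{eq:sumrule}
    \int\frac{d\omega}{2\pi}\,\mathcal{S}(\Gamma, \omega; t) = 2\Gamma\int_{0}^{t}dt'\;e^{-2\Gamma(t - t')}\braket{\hat{N}}_{t'}.
\end{equation}
The factorized correlation of Ref.~\cite{Urzua2025} has $e^{t_{1}\psi(j\wn) + t_{2}\psi(-k\wn)}$ in place of the exponentials in \eqref{eq:C}. This amounts to giving $\hat{b}^{\dagger}$ and $\hat{b}$ two independent clocks. It agrees with \eqref{eq:C} in the Schr\"odinger limit, but in general it does not satisfy $C(t, t) = \braket{\hat{N}}_{t}$, and it violates \eqref{eq:sumrule}.

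\paragraph*{Long-time limit.} In \eqref{eq:S} we have $x_{1} = -2\Gamma$, $\re x_{2}\leq-\Gamma$ and $\re x_{3}\leq 0$. Hence the convolution obeys $\vert\Phi_{t}\vert\leq 1/(2\Gamma^{2})$, and limits can be taken term by term. The function $\Phi_{t}$ tends to $1/(x_{1}x_{2})$ if $x_{3} = 0$, and to zero if $\re x_{3} < 0$. In the remaining case it oscillates with zero mean. Thus the long-time average of the spectrum always exists, and it is
\begin{equation}\label{eq:Sinf_general}
    \mathcal{S}_{\infty}(\omega) = 2\,\re\sum_{n}\;\sum_{j,k:\;\psi((j - k)\wn) = 0}\frac{G_{n,jk}}{\Gamma + \mi\omega - \psi(j\wn)}.
\end{equation}
Since $\Lambda(2\lambda)\leq 4\Lambda(\lambda)$, this is an ordinary limit when $\Lambda(2\wn) > 0$ in all populated sectors.

Call $n$ \emph{resonant} if $\psi(2\wn) = 0$, which includes the case $\psi(\wn) = 0$. For Milburn's law this means that $\wn/\gamma$ is a multiple of $\pi$. In a nonresonant sector only $j = k$ contributes. Without resonances, and writing $\Omega_{n} = \Omega(\wn)$ and $\Lambda_{n} = \Lambda(\wn)$,
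\begin{equation}\label{eq:Sinf}
    \mathcal{S}_{\infty}(\omega) = \sum_{n}\left[\frac{2\Gamma\,W_{n}^{0}}{\Gamma^{2} + \omega^{2}} + \sum_{\pm}\frac{2(\Gamma + \Lambda_{n})\,W_{n}^{\pm}}{(\Gamma + \Lambda_{n})^{2} + (\omega\mp\Omega_{n})^{2}}\right].
\end{equation}
In terms of the conserved quantities $M_{n} = \tr(\hat{B}_{n}^{\dagger}\hat{B}_{n}\hat{\rho}_{n})$, the weights are
\begin{equation}\label{eq:W}
    W_{n}^{0} = p_{n}d_{n}^{2},\qquad W_{n}^{+} = M_{n}\cosh^{2}r_{n},\qquad W_{n}^{-} = (M_{n} + p_{n})\sinh^{2}r_{n}.
\end{equation}
The factorized treatment retains only the first term of \eqref{eq:Sinf}. The sidebands in fact persist. Their weights depend on the initial state of the mirror and not on $\sigma$, which enters only through their centers and widths. For Milburn's law, $\Omega_{n} = \gamma\sin(\wn/\gamma)$ and $\Lambda_{n} = \gamma[1 - \cos(\wn/\gamma)]$.

As a check, take the single-photon state $\ket{1, 0}$ with $\omega_{m} = 1$, as in Ref.~\cite{Urzua2025}. For $(g_{l}, g_{q}) = (1, 0)$ we find $(W^{0}, W^{+}, W^{-}) = (1, 1, 0)$, and for $(g_{l}, g_{q}) = (0, 1)$ we find $(0, \frac{1}{5}, \frac{1}{5})$. The totals $2$ and $0.4$ are the long-time phonon numbers reported there, as \eqref{eq:sumrule} requires. For $g_{l} = g_{q} = 1$ the total is $\frac{14}{25}$, of which the central peak carries only $\frac{1}{25}$.

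If $\kappa > 0$, all sectors with $n\geq 1$ empty exponentially. Since $\xi_{0} = (1, 0, 0)^{T}$, it is then the central peak that disappears,
\begin{equation}
    \lim_{t\rightarrow\infty}\mathcal{S}(\Gamma, \omega; t) = \frac{2(\Gamma + \Lambda_{0} + \gamma_{m}/2)\,N_{\infty}}{(\Gamma + \Lambda_{0} + \gamma_{m}/2)^{2} + (\omega - \Omega_{0})^{2}},\qquad N_{\infty} = \lim_{t\rightarrow\infty}Z_{0,11}(t).
\end{equation}
By \eqref{eq:closed}, $N_{\infty} = \bar{N}_{0}$ if $\gamma_{m} > 0$. For $\gamma_{m} = 0$ and one initial photon, $N_{\infty} = \sum_{j,k}\kappa\,G_{1,jk}/[\kappa - \psi((j - k)\bar{\omega}_{1})]$.

\paragraph*{Recovery of the decoherence law.} We now take the Hamiltonian, the initial state and $\Gamma$ as known, and ask what the spectrum says about $\sigma$. Losses are absent unless stated. For $0 < \eta\leq 1$, let $\mathcal{C}_{\eta}$ be the class of laws such that
\begin{equation}\label{eq:class}
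    \int e^{\epsilon u^{\eta}}\sigma(du) < \infty\quad\text{for some }\epsilon > 0.
\end{equation}
The class $\mathcal{C}_{1}$ of exponential tails contains the Schr\"odinger, Milburn and gamma laws, and every law with bounded steps. The main result, proved in Appendix~\ref{app:unique}, is the following.

\medskip\noindent\textbf{(I)} \emph{Let $g_{q} > 0$, and prepare coherent states $\ket{\alpha}_{c}\otimes\ket{\beta}_{m}$ with $\alpha\neq 0$ and $(g_{l}, \beta)\neq(0, 0)$. If two laws in $\mathcal{C}_{1}$ give the same function $\mathcal{S}_{\infty}(\omega)$ for one filter width $\Gamma$, they are equal. If one of them is a Milburn law, the same holds with no condition on the tail of the other.}

\medskip
The mechanism is that the optical spring samples $\psi$ at frequencies $\wn$ that grow as $\sqrt{n}$. The clock never runs backwards, so $\psi$ is analytic in the upper half-plane, and an exponential tail extends this domain slightly below the real axis. Samples then determine $\psi$ if $\sum\wn^{-2}$ diverges, and for the optical spring this sum behaves as the harmonic series. The same reasoning underlies the standard proof of the M\"untz-Sz\'asz theorem \cite{Rudin1987}. Square roots of integers also occur in Fourier uniqueness problems \cite{Radchenko2019, Kulikov2023}, but there both a function and its transform are sampled. Statement (I) needs two further steps, because infinitely many overlapping lines must be separated and then assigned to their photon numbers.

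\paragraph*{Limits of the recovery.} Let $A$ be a set of photon numbers. We call two laws \emph{equivalent on $A$} if their exponents agree at $k\wn$ for all integers $k$ and all $n\in A$. In that case the angles $\wn\tau_{t}$ modulo $2\pi$ have the same distribution as processes, because their independent increments have the same Fourier coefficients. In the sector $n$, Heisenberg operators of the mirror depend on the clock only through this angle. Equivalent laws therefore give the same mirror state and the same multi-time mirror correlations, at all times, for every initial state with photon numbers in $A$. Appendices~\ref{app:unique} and \ref{app:equiv} prove the next two statements.

\medskip\noindent\textbf{(II)} \emph{Suppose that}
\begin{equation}\label{eq:muntz}
    g_{q} > 0\qquad\text{and}\qquad\sum_{n\in A}\frac{1}{n + 1} = \infty.
\end{equation}
\emph{Then the numbers $\psi(\wn)$, $n\in A$, determine $\sigma$ within $\mathcal{C}_{1}$. With unknown losses, the complex line frequencies $z_{n}$ of \eqref{eq:KT}, $n\in A$, determine $\sigma\in\mathcal{C}_{1}$, $\kappa$ and $\gamma_{m}$ together. If \eqref{eq:muntz} fails, there are two different laws in $\mathcal{C}_{1}$ that are equivalent on $A$.}

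\medskip\noindent\textbf{(III)} \emph{For every $\eta < 1$ and all values of the couplings, there are two different laws in $\mathcal{C}_{\eta}$ that are equivalent on the set of all photon numbers.}

\medskip
For example, the prime photon numbers suffice and the perfect squares do not. Linear coupling alone does not suffice for any $A$, and the exponent $\eta = 1$ in (I) cannot be lowered.

The separation from losses in (II) relies on the full equation \eqref{eq:master}. The common second-order truncation of Milburn's equation has $\psi(\lambda) = \mi\lambda - \lambda^{2}/(2\gamma)$. Its effect on the $z_{n}$ is exactly the replacement $\kappa\rightarrow\kappa + 2g_{q}\omega_{m}/\gamma$ and $\gamma_{m}\rightarrow\gamma_{m} + \omega_{m}^{2}/\gamma$.

\paragraph*{Single-line test.} Statements (I) and (II) use infinitely many lines. One line already gives a sharp constraint, provided its unperturbed frequency $\lambda = \wn$ is known independently. The following is proved in Appendix~\ref{app:line}.

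\medskip\noindent\textbf{(IV)} \emph{For any law and any $\lambda > 0$, let $\Omega = \Omega(\lambda)$ and $\Lambda = \Lambda(\lambda)$, and suppose $\Lambda > 0$. Define $\theta\in(0, \pi)$ by $\cot\theta = \Omega/\Lambda$. Then}
\begin{equation}\label{eq:line}
    \varepsilon\equiv 1 - \frac{\theta\,(\Omega^{2} + \Lambda^{2})}{\lambda\Lambda}\;\geq\;\frac{1}{8\pi^{2}}\int\sigma(du)\,\min\big\{(\lambda u - 2\theta)^{2},\,4\pi^{2}\big\}\;\geq\;0.
\end{equation}
\emph{Moreover, $\varepsilon = 0$ if and only if $\sigma$ is the Milburn law with $\gamma = \lambda/(2\theta)$. Every pair $(\Omega, \Lambda)$ with $\Lambda > 0$ and $\varepsilon\geq 0$ is produced by some law.}

\medskip
For a narrow line the inequality reads $\lambda - \Omega\geq 2\Lambda^{2}/(3\Omega) + O(\Lambda^{4}/\Omega^{3})$. Broadening by a forward-running clock thus forces a red shift, and Milburn's law gives the smallest one. A measured $\varepsilon < 0$, after known losses are subtracted from the width, excludes all the laws \eqref{eq:master} at once. A small $\varepsilon\geq 0$ confines $\sigma$ near a single step length, with the explicit error in \eqref{eq:line}.

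\section{Conclusions}\label{sec:conclusions}

The dynamics and the time-dependent spectrum of the mirror in linear-quadratic optomechanics were obtained exactly for every decoherence law of the form \eqref{eq:master}, with and without losses. Dephasing damps the mean motion, but it leaves the weight of the sidebands unchanged. Their centers and widths record the decoherence law at the optical-spring frequencies. With quadratic coupling these frequencies are just dense enough for one long-time spectrum to determine any law with an exponential tail. With linear coupling only, too few photon numbers, or stretched-exponential tails, different laws can produce identical mirror statistics. A single line obeys a sharp inequality that singles out Milburn's model.

Statements (I) and (II) concern exact data and a known Hamiltonian. We do not claim that the full reconstruction is stable under noise, and only (IV) comes with an error bound. Statement (I) is proved without losses, while the lossy part of (II) takes the individual line frequencies as its data. The cavity is undriven throughout.

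\appendix

\section{Diagonalization and moment equations}\label{app:diag}

\paragraph*{Photon sectors.} Let $\hat{P} = \mi(\hat{b}^{\dagger} - \hat{b})$, so that $[\hat{X}, \hat{P}] = 2\mi$ and $\hat{N} = \frac{1}{4}(\hat{X}^{2} + \hat{P}^{2}) - \frac{1}{2}$. By \eqref{eq:params}, $\omega_{m} = \wn e^{-2r_{n}}$ and $\omega_{m} + 4g_{q}n = \wn e^{2r_{n}}$. Completing the square in the sector $n$ gives
\begin{equation}
    \hat{H}_{n} = \frac{\wn}{4}\Big[e^{2r_{n}}(\hat{X} - 2d_{n})^{2} + e^{-2r_{n}}\hat{P}^{2}\Big] + \omega_{c}n - \frac{\omega_{m}}{2} - g_{l}nd_{n}.
\end{equation}
The first term is $\wn(\hat{B}_{n}^{\dagger}\hat{B}_{n} + \frac{1}{2})$ with $\hat{B}_{n} = \frac{1}{2}[e^{r_{n}}(\hat{X} - 2d_{n}) + \mi e^{-r_{n}}\hat{P}]$, which is \eqref{eq:B}.

\paragraph*{Moments.} The adjoint of $\mathcal{M}$ multiplies $\hat{V}_{n,j}$ by $\psi(j\wn)$, and $\hat{V}_{n,j}\hat{V}_{n,k}^{\dagger}$ by $\psi((j - k)\wn)$. The adjoint of the mechanical dissipator in \eqref{eq:lossy} acts as
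\begin{equation}
    \hat{B}_{n}\mapsto-\tfrac{1}{2}\gamma_{m}\hat{B}_{n},\qquad \hat{B}_{n}^{2}\mapsto-\gamma_{m}\hat{B}_{n}^{2},\qquad \hat{B}_{n}^{\dagger}\hat{B}_{n}\mapsto-\gamma_{m}\big(\hat{B}_{n}^{\dagger}\hat{B}_{n} - \bar{N}_{n}\big).
\end{equation}
Together with the term $-\kappa n\hat{\rho}_{n}$, these give $K_{n}$ and $\mathcal{K}_{n}$. Inserting \eqref{eq:V} for the sector $n$ in \eqref{eq:B} for the sector $n - 1$, we get
\begin{equation}
    \hat{B}_{n-1} = \hat{B}_{n}\cosh\Delta_{n} - \hat{B}_{n}^{\dagger}\sinh\Delta_{n} + \chi_{n},
\end{equation}
that is, $\hat{V}_{n-1} = T_{n}\hat{V}_{n}$. The term $\kappa(n + 1)\hat{\rho}_{n+1}$ then gives the remaining terms of \eqref{eq:closed}.

\section{Uniqueness of the decoherence law}\label{app:unique}

Throughout, $\sigma$ and $\tilde{\sigma}$ are two laws with exponents $\psi$ and $\tilde{\psi}$.

\paragraph*{Sampling lemma.} \emph{Assume \eqref{eq:muntz}. Let $F$ be analytic in $\im\lambda > -\epsilon$, with $\vert F(\lambda)\vert\leq c\,(1 + \vert\lambda\vert)^{L}$ there for some constants $c$ and $L\in\mathbb{N}$. If $F(\wn) = 0$ for all $n\in A$, then $F\equiv 0$.}

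We use the Blaschke condition: the zeros $w_{k}$ of a bounded analytic function on $\im w > 0$ that is not identically zero satisfy $\sum_{k}\im w_{k}/(1 + \vert w_{k}\vert^{2}) < \infty$ \cite{Garnett1981}. The function $F(\lambda)/(\lambda + 2\mi\epsilon)^{L}$ is bounded and analytic in the upper half-plane of $w = \lambda + \mi\epsilon$. Its distinct zeros $\wn + \mi\epsilon$ contribute
\begin{equation}
    \sum_{n\in A}\frac{\epsilon}{1 + \epsilon^{2} + \omega_{m}^{2} + 4g_{q}\omega_{m}n} = \infty,
\end{equation}
which proves the lemma. It applies to the exponents of laws in $\mathcal{C}_{1}$. Indeed, for $\epsilon$ as in \eqref{eq:class}, the integral \eqref{eq:psi} is analytic in $\im\lambda > -\epsilon$ and obeys $\vert\psi(\lambda)\vert\leq\vert\lambda\vert\int e^{\epsilon u}\sigma(du)$.

\paragraph*{Uniqueness in (II).} Suppose that $(\sigma, \kappa, \gamma_{m})$ and $(\tilde{\sigma}, \tilde{\kappa}, \tilde{\gamma}_{m})$ give the same $z_{n}$ for $n\in A$. The lemma gives
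\begin{equation}
    \psi(\lambda) - \tilde{\psi}(\lambda) - (\kappa - \tilde{\kappa})\frac{\lambda^{2} - \omega_{m}^{2}}{4g_{q}\omega_{m}} - \frac{\gamma_{m} - \tilde{\gamma}_{m}}{2}\equiv 0.
\end{equation}
The exponents grow at most linearly, so $\kappa = \tilde{\kappa}$. Setting $\lambda = 0$ then gives $\gamma_{m} = \tilde{\gamma}_{m}$. Hence $\psi = \tilde{\psi}$ and $\sigma = \tilde{\sigma}$. The lossless case is included.

\paragraph*{Separation lemma.} \emph{Let $\vert\zeta_{k}\vert\leq 1$, and let $e_{k}$ be complex numbers whose tails $E_{L} = \sum_{k > L}\vert e_{k}\vert$ satisfy $E_{L}^{1/L}\rightarrow 0$. If $\sum_{k}e_{k}\zeta_{k}^{m} = 0$ for all integers $m\geq 0$, then the measure $\sum_{k}e_{k}\delta_{\zeta_{k}}$ is zero.}

This is a known uniqueness property of Wolff-Denjoy series, associated with Beurling and Gonchar; see Ref.~\cite{Sibilev1996} for a stronger theorem. We include a proof. The function $Y(\zeta) = \sum_{k}e_{k}/(\zeta - \zeta_{k})$ vanishes for $\vert\zeta\vert > 1$, by its Laurent expansion. Let $Y_{L}$ be its $L$-th partial sum and $\Pi_{L} = \prod_{k\leq L}(\zeta - \zeta_{k})$. On $\vert\zeta\vert = 2$ we have $\vert Y_{L}\vert\leq E_{L}$ and $\vert\Pi_{L}\vert\leq 3^{L}$. Since $Y_{L}\Pi_{L}$ is a polynomial, the maximum principle gives $\vert Y_{L}\Pi_{L}\vert\leq 3^{L}E_{L}$ on the disc $\vert\zeta\vert\leq 2$.

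The area integral of $\max\{0, -\ln\vert\zeta - \zeta_{k}\vert\}$ is $\pi/2$. So for any $c > 0$, the set where $\vert\Pi_{L}\vert < e^{-cL}$ has area at most $\pi/(2c)$. In the rest of the disc, $\vert Y_{L}\vert\leq(3e^{c})^{L}E_{L}\rightarrow 0$. Hence $Y_{L}\rightarrow 0$ in measure. Also $Y_{L}\rightarrow Y$ in mean on the disc, because the area integrals of $1/\vert\zeta - \zeta_{k}\vert$ are uniformly bounded. Thus $Y = 0$ almost everywhere, and its distributional derivative $\partial Y/\partial\zeta^{*} = \pi\sum_{k}e_{k}\delta_{\zeta_{k}}$ vanishes.

\paragraph*{Weights for coherent states.} We turn to (I). Here $p_{n} = e^{-\vert\alpha\vert^{2}}\vert\alpha\vert^{2n}/n!$ and $M_{n} = p_{n}(\vert\beta_{n}\vert^{2} + \sinh^{2}r_{n})$, where $\beta_{n} = e^{r_{n}}(\re\beta - d_{n}) + \mi e^{-r_{n}}\im\beta$. By \eqref{eq:W},
\begin{equation}
    Q_{n}\equiv W_{n}^{+} + W_{n}^{-} = p_{n}\Big(\vert\beta_{n}\vert^{2}\cosh 2r_{n} + \tfrac{1}{2}\sinh^{2}2r_{n}\Big),\qquad D_{n}\equiv W_{n}^{+} - W_{n}^{-} = p_{n}\vert\beta_{n}\vert^{2}.
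\end{equation}
Both $Q_{n}/p_{n}$ and $e^{2r_{n}}D_{n}/p_{n}$ are rational functions of $n$. Neither vanishes identically, because $(g_{l}, \beta)\neq(0, 0)$. Since $p_{n+1}/p_{n}\rightarrow 0$, it follows that $Q_{n+1}/Q_{n}\rightarrow 0$ and $D_{n+1}/D_{n}\rightarrow 0$. So there is $n_{0}$ such that
\begin{equation}\label{eq:dominant}
    Q_{n} > \sum_{k > n}Q_{k},\qquad D_{n} > \sum_{k > n}D_{k}\qquad\text{for all }n\geq n_{0}.
\end{equation}

\paragraph*{From the spectrum to the lines.} Let $\mu$ be the measure on $\re w\leq 0$ that places each coefficient $G_{n,jk}$ of \eqref{eq:Sinf_general} at the point $w = \psi(j\wn)$. Define $\tilde{\mu}$ in the same way, and put
\begin{equation}
    R(z) = \int\frac{(\mu - \tilde{\mu})(dw)}{z - w}.
\end{equation}
This function is analytic for $\re z > 0$ and is bounded there by a constant times $1/\re z$. Equality of the spectra says that $\re R = 0$ on the line $\re z = \Gamma$. A bounded harmonic function on a half-plane with zero boundary values vanishes. So $R$ is constant, and by its decay $R\equiv 0$.

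The derivatives of $R$ at $z = \Gamma$ give $\int\zeta^{m+1}d(\mu - \tilde{\mu}) = 0$ for all $m\geq 0$, where $\zeta = \Gamma/(\Gamma - w)$. The map $w\mapsto\zeta$ is injective, with $0 < \vert\zeta\vert\leq 1$. Each $n$ contributes at most five points, with total absolute weight at most $p_{n}$ times a polynomial in $n$. Ordering the points by $n$, the separation lemma applies to the measure $\zeta\,d(\mu - \tilde{\mu})$. Hence $\mu = \tilde{\mu}$.

\paragraph*{Assigning photon numbers.} If $\psi(\lambda) = 0$, then $e^{\mi\lambda\tau_{t}} = 1$ almost surely, so $\lambda$ is a period of $\psi$. The real zeros of $\psi$ thus form a closed proper subgroup $\varpi\mathbb{Z}$, with $\varpi\geq 0$. In a resonant sector, therefore, $\psi(\pm\wn)$ is $0$ or $\psi(\varpi/2)$.

Let $\mathcal{F}$ consist of $0$, the values $\psi(\pm\wn)$ for which $n < n_{0}$ or $n$ is resonant for $\sigma$, and the corresponding values for $\tilde{\sigma}$. This set is finite and closed under conjugation. For $w\notin\mathcal{F}$, let $I$ be the set of $n$ with $\psi(\wn)\in\{w, w^{*}\}$, and define $\tilde{I}$ likewise. All these indices are at least $n_{0}$ and nonresonant for the respective law, so
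\begin{equation}
    \sum_{n\in I}Q_{n} = \mu(\{w, w^{*}\}) = \tilde{\mu}(\{w, w^{*}\}) = \sum_{n\in\tilde{I}}Q_{n}.
\end{equation}
By \eqref{eq:dominant}, the smallest index belonging to only one of the two sets would outweigh all later ones. Hence $I = \tilde{I}$. If $w$ is not real, then $\mu(\{w\}) - \mu(\{w^{*}\}) = \sum_{n\in I}\pm D_{n}$, where the sign records whether $\psi(\wn)$ is $w$ or $w^{*}$. By \eqref{eq:dominant} again, the signs are the same for the two laws. We have shown, with no assumption on the tails, that
\begin{equation}\label{eq:alternative}
    \text{for every }n,\qquad \psi(\wn) = \tilde{\psi}(\wn)\quad\text{or}\quad\psi(\wn)\in\mathcal{F}.
\end{equation}

\paragraph*{Exponential tails.} If both laws are in $\mathcal{C}_{1}$, the function $(\psi - \tilde{\psi})\prod_{w\in\mathcal{F}}(\psi - w)$ is analytic and polynomially bounded in some half-plane $\im\lambda > -\epsilon$. It vanishes at every $\wn$ by \eqref{eq:alternative}, so it vanishes identically by the sampling lemma. As $\psi$ is not constant, $\psi = \tilde{\psi}$.

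\paragraph*{Milburn's law.} Now let $\sigma = \delta_{1/\gamma}$, with $\tilde{\sigma}$ arbitrary. The function $\psi$ has period $2\pi\gamma$ and is injective on each period. By \eqref{eq:alternative}, each period contains at most $\vert\mathcal{F}\vert$ frequencies $\wn$ at which $\psi\neq\tilde{\psi}$. Moreover, $\wn\rightarrow\infty$ and $\bar{\omega}_{n+1} - \wn\rightarrow 0$. For every real $\lambda$ we can therefore find points
\begin{equation}\label{eq:lambdak}
    \lambda_{k} = \lambda + 2\pi\gamma k + o(1)\quad(k\rightarrow\infty),\qquad\text{with}\quad\tilde{\psi}(\lambda_{k}) = \psi(\lambda_{k}).
\end{equation}
Taking $\lambda = 0$ gives $\int u^{-1}(1 - \cos\lambda_{k}u)\,\tilde{\sigma}(du)\rightarrow 0$. If $\gamma u$ is not an integer, the arithmetic means of $1 - \cos\lambda_{k}u$ over $k$ tend to $1$. By Fatou's lemma, $\tilde{\sigma}$ is carried by the multiples of $1/\gamma$. Consequently $\tilde{\psi}(\lambda + 2\pi\gamma k) = \tilde{\psi}(\lambda) + 2\pi\mi\gamma k\,\tilde{\sigma}(\{0\})$. Since $\psi$ is bounded, \eqref{eq:lambdak} forces $\tilde{\sigma}(\{0\}) = 0$. Both exponents are then periodic and continuous, and \eqref{eq:lambdak} gives $\tilde{\psi}(\lambda) = \psi(\lambda)$ for all $\lambda$. This completes the proof of (I).

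\section{Construction of equivalent laws}\label{app:equiv}

We prove (III) and the last part of (II) together, in units with $\omega_{m} = 1$. Put $\delta = 1 - \eta$, and let $\mathcal{E}$ be the set of distinct numbers $k\wn$ with $k\geq 1$ and $n\in A$. Then
\begin{equation}\label{eq:summable}
    \sum_{\lambda\in\mathcal{E}}\lambda^{-2 - \delta} < \infty
\end{equation}
in both cases of interest: when $\eta < 1$ and $A$ contains all photon numbers, and when $\eta = 1$ and \eqref{eq:muntz} fails. For $g_{q} = 0$ this holds because $\mathcal{E}$ consists of positive integers. For $g_{q} > 0$ the sum is at most a constant times $\sum_{n\in A}(n + 1)^{-1 - \delta/2}$.

\paragraph*{A function with prescribed zeros.} With $y_{\lambda} = \lambda^{-\delta}\leq 1$, define
\begin{equation}
    \mathcal{B}(z) = \prod_{\lambda\in\mathcal{E}}\frac{z^{2} - \lambda^{2}}{(z + 2\mi y_{\lambda})^{2} - \lambda^{2}},\qquad F(z) = \frac{z^{2}}{(z + 2\mi)^{4}}\,e^{-(2 - \mi z)^{\eta}}\,\mathcal{B}(z),
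\end{equation}
using the principal power. On compact sets the factors of $\mathcal{B}$ are $1 + O(\lambda^{-2 - \delta})$ for large $\lambda$. So the product is meromorphic, with zeros at $\pm\lambda$ and poles at $\pm\lambda - 2\mi y_{\lambda}$.

Write $z = x - \mi y$, and let $U$ be the region $y\leq y_{*}(x)\equiv(1 + 2\vert x\vert)^{-\delta}$, which contains the upper half-plane. We have
\begin{equation}\label{eq:factor}
    \left\vert\frac{z\mp\lambda}{z\mp\lambda + 2\mi y_{\lambda}}\right\vert^{2} = 1 + \frac{4y_{\lambda}(y - y_{\lambda})}{(x\mp\lambda)^{2} + (y - 2y_{\lambda})^{2}}.
\end{equation}
This is at most $1$ if $y\leq y_{\lambda}$. If $y_{\lambda} < y\leq y_{*}(x)$, then $\delta > 0$ and $\lambda > 1 + 2\vert x\vert$. In that case $\vert x\mp\lambda\vert\geq\lambda/2$, and \eqref{eq:factor} is at most $1 + 16\lambda^{-2 - \delta}$. By \eqref{eq:summable}, $\mathcal{B}$ is bounded in $U$ and has no poles there. In $U$ we also have $\re(2 - \mi z)\geq 1$ and $\vert z\vert\leq\vert z + 2\mi\vert$. Hence $F$ is analytic in $U$, with
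\begin{equation}\label{eq:Fbound}
    \vert F(z)\vert\leq\frac{c_{1}}{\vert z + 2\mi\vert^{2}}\,e^{-c_{2}\vert x\vert^{\eta}},\qquad c_{2} = \cos\frac{\pi\eta}{2}.
\end{equation}

\paragraph*{Its Fourier transform.} Let $f(u) = (2\pi)^{-1}\int F(x)e^{-\mi xu}dx$. This function is continuous and not identically zero. It is real because $F(-x) = F(x)^{*}$. Closing the contour upwards shows that $f(u) = 0$ for $u\leq 0$. For $u\geq 1$, we move the contour to the boundary of $U$ and use \eqref{eq:Fbound},
\begin{equation}
    \vert f(u)\vert\leq c_{3}\int\frac{dx}{1 + x^{2}}\,e^{-uy_{*}(x) - c_{2}\vert x\vert^{\eta}}\leq c_{4}\,e^{-c_{5}u^{\eta}},\qquad c_{5} > 0.
\end{equation}
For $\eta = 1$ the last step holds because $y_{*} = 1$. For $\eta < 1$ it holds because $uy_{*}(x)\geq u^{\eta}/3$ when $\vert x\vert\leq u$, while $c_{2}\vert x\vert^{\eta}\geq c_{2}u^{\eta}$ with $c_{2} > 0$ otherwise.

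\paragraph*{The two laws.} Fourier inversion gives $F(x) = \int_{0}^{\infty}f(u)e^{\mi xu}du$. The double zero of $F$ at the origin implies $\int f\,du = \int uf\,du = 0$. Let $f_{\pm}$ be the positive and negative parts of $f$, so that $c_{0} = \int uf_{+}du = \int uf_{-}du > 0$. Then
\begin{equation}
    \sigma_{\pm}(du) = \frac{uf_{\pm}(u)}{c_{0}}\,du
\end{equation}
are two mutually singular probability measures in $\mathcal{C}_{\eta}$. By \eqref{eq:psi}, their exponents differ by $F/c_{0}$, which vanishes at $0$ and on $\pm\mathcal{E}$. They are therefore equivalent on $A$.

\section{Inequality for a single line}\label{app:line}

Let $J(y) = (e^{\mi y} - 1)/(\mi y)$, with $J(0) = 1$, so that $\Omega + \mi\Lambda = \lambda\int J(\lambda u)\sigma(du)$. For $0\leq\phi < \pi$ we have $J(2\phi) = e^{\mi\phi}/h(\phi)$, where $h(\phi) = \phi/\sin\phi$. Euler's product gives $\ln h(\phi) = -\sum_{k\geq 1}\ln[1 - \phi^{2}/(\pi k)^{2}]$, which is increasing and convex on this interval.

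\paragraph*{A supporting line.} Put $a = h'(\theta)/h(\theta)\geq 0$, and define a real-linear function on the complex plane by
\begin{equation}
    \ell\big(\varrho e^{\mi\phi}\big) = \varrho\,h(\theta)\big[\cos(\phi - \theta) + a\sin(\phi - \theta)\big].
\end{equation}
The number $\Omega + \mi\Lambda$ has argument $\theta$, so $\ell(\Omega + \mi\Lambda) = \theta(\Omega^{2} + \Lambda^{2})/\Lambda$. By linearity,
\begin{equation}\label{eq:deficit}
    \varepsilon = \int\big[1 - \ell(J(\lambda u))\big]\sigma(du).
\end{equation}

\paragraph*{Bound on the integrand.} First let $y = 2\phi < 2\pi$, and put $x = \phi - \theta\in(-\pi, \pi)$. Convexity of $\ln h$ gives $h(\theta)/h(\phi)\leq e^{-ax}$. Hence
\begin{equation}
    \ell(J(y))\leq\max\{0, g(x)\},\qquad g(x) = e^{-ax}(\cos x + a\sin x).
\end{equation}
For $x\geq 0$, the inequalities $\sin x\leq x$ and $s\leq e^{s - 1}$ give $g(x)\leq e^{\cos x - 1}$. For $x < 0$, we have $g'(x) = -(1 + a^{2})e^{-ax}\sin x\geq-\sin x$ and $g(0) = 1$, so again $g(x)\leq\cos x\leq e^{\cos x - 1}$. Using $1 - e^{-s}\geq s/4$ on $[0, 2]$ and $1 - \cos x\geq 2x^{2}/\pi^{2}$, we obtain
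\begin{equation}
    1 - \ell(J(y))\geq\frac{x^{2}}{2\pi^{2}} = \frac{(y - 2\theta)^{2}}{8\pi^{2}}.
\end{equation}
Next let $y = 2\phi + 2\pi k$, with $k\geq 1$ and $0\leq\phi < \pi$. Then $J(y) = (2\phi/y)J(2\phi)$ with $2\phi/y\leq\frac{1}{2}$, so $1 - \ell(J(y))\geq\frac{1}{2}$. Inserting both bounds in \eqref{eq:deficit} proves \eqref{eq:line}.

\paragraph*{Equality and attainability.} If $\varepsilon = 0$, then \eqref{eq:line} forces $\sigma = \delta_{2\theta/\lambda}$. Conversely, this law has $\varepsilon = 0$ because $\ell(J(2\theta)) = 1$. Finally, take any pair $(\Omega, \Lambda)$ with $\Lambda > 0$ and $\varepsilon\geq 0$. Since $J(2\pi) = 0$, it is produced by the law $(1 - \varepsilon)\delta_{2\theta/\lambda} + \varepsilon\,\delta_{2\pi/\lambda}$.

\begin{thebibliography}{99}
\bibitem{Aspelmeyer2014} M. Aspelmeyer, T. J. Kippenberg, and F. Marquardt, Cavity optomechanics, Rev. Mod. Phys. \textbf{86}, 1391 (2014).
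\bibitem{Law1995} C. K. Law, Interaction between a moving mirror and radiation pressure: A Hamiltonian formulation, Phys. Rev. A \textbf{51}, 2537 (1995).
\bibitem{Thompson2008} J. D. Thompson \emph{et al.}, Strong dispersive coupling of a high-finesse cavity to a micromechanical membrane, Nature \textbf{452}, 72 (2008).
\bibitem{Rai2008} A. Rai and G. S. Agarwal, Quantum optical spring, Phys. Rev. A \textbf{78}, 013831 (2008).
\bibitem{Shi2013} H. Shi and M. Bhattacharya, Quantum mechanical study of a generic quadratically coupled optomechanical system, Phys. Rev. A \textbf{87}, 043829 (2013); arXiv:1304.6130.
\bibitem{Torres2019} J. M. Torres, R. Betzholz, and M. Bienert, Optomechanical damping basis, J. Phys. A \textbf{52}, 08LT02 (2019); arXiv:1809.03693.
\bibitem{Qvarfort2021} S. Qvarfort, M. R. Vanner, P. F. Barker, and D. E. Bruschi, Master-equation treatment of nonlinear optomechanical systems with optical loss, Phys. Rev. A \textbf{104}, 013501 (2021); arXiv:2009.02295.
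\bibitem{Milburn1991} G. J. Milburn, Intrinsic decoherence in quantum mechanics, Phys. Rev. A \textbf{44}, 5401 (1991).
\bibitem{Bonifacio1999} R. Bonifacio, Time as a statistical variable and intrinsic decoherence, arXiv:quant-ph/9901063 (1999).
\bibitem{Budini2004} A. A. Budini, Stochastic representation of a class of non-Markovian completely positive evolutions, Phys. Rev. A \textbf{69}, 042107 (2004); arXiv:1801.10011.
\bibitem{Brody2026} D. C. Brody and L. P. Hughston, Quantum clock and Newtonian time, arXiv:2602.02077 (2026).
\bibitem{Danelli2024} M. Danelli and M. G. A. Paris, Are intrinsic decoherence models physical theories?, arXiv:2410.06750 (2024).
\bibitem{Urzua2025} A. R. Urz\'ua, Dynamics and spectral response of linear-quadratic optomechanical interaction: Effects of pure dephasing, Commun. Theor. Phys. (2025), doi:10.1088/1572-9494/adcf09; arXiv:2501.14645. Our comparisons refer to the arXiv version.
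\bibitem{Urzua2024} A. R. Urz\'ua and H. M. Moya-Cessa, Moving mirror-field dynamics under intrinsic decoherence, Mod. Phys. Lett. B, doi:10.1142/S021798492350238X.
\bibitem{Eberly1977} J. H. Eberly and K. W\'odkiewicz, The time-dependent physical spectrum of light, J. Opt. Soc. Am. \textbf{67}, 1252 (1977).
\bibitem{Anderson1949} P. W. Anderson, Pressure broadening in the microwave and infra-red regions, Phys. Rev. \textbf{76}, 647 (1949).
\bibitem{Sato1999} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions} (Cambridge University Press, 1999).
\bibitem{Hu2015} D. Hu, S.-Y. Huang, J.-Q. Liao, L. Tian, and H.-S. Goan, Quantum coherence in ultrastrong optomechanics, Phys. Rev. A \textbf{91}, 013812 (2015).
\bibitem{Lax1963} M. Lax, Formal theory of quantum fluctuations from a driven state, Phys. Rev. \textbf{129}, 2342 (1963).
\bibitem{Rudin1987} W. Rudin, \emph{Real and Complex Analysis}, 3rd ed. (McGraw-Hill, 1987), Chap.~15.
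\bibitem{Radchenko2019} D. Radchenko and M. Viazovska, Fourier interpolation on the real line, Publ. Math. IH\'ES \textbf{129}, 51 (2019).
\bibitem{Kulikov2023} A. Kulikov, F. Nazarov, and M. Sodin, Fourier uniqueness and non-uniqueness pairs, arXiv:2306.14013 (2023).
\bibitem{Garnett1981} J. B. Garnett, \emph{Bounded Analytic Functions} (Academic Press, 1981), Chap.~II.
\bibitem{Sibilev1996} R. V. Sibilev, A uniqueness theorem for Wolff-Denjoy series, St. Petersburg Math. J. \textbf{7}, 145 (1996).
\end{thebibliography}

\end{document}
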